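\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\H{\mathfrak H}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\hd}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title[A convergent expansion of the resolvent]{Homogenization of high order elliptic operators: a convergent expansion of the resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_\eps=b(D)^*g(x/\eps)b(D)$ be a selfadjoint matrix elliptic operator of order $2p$ in $L_2(\R^d;\C^n)$ with bounded measurable periodic coefficients. We expand the resolvent $(A_\eps-\zeta I)^{-1}$ in a series of correctors that converges geometrically in the norm of operators from $L_2$ to $H^p$. This gives operator error estimates of order $\eps^N$ for every $N$, with sharp dependence on $\arg\zeta$. Localized to a ball, the expansion remains valid for $\zeta$ on the spectrum. The terms of order less than $2p$ are two-scale correctors built from solutions of cell problems; they give the errors $O(\eps^{2p})$ in $L_2$ and $O(\eps^p)$ in $H^p$. For $d\ge2$, no finite family of two-scale correctors does better in general. For $d=1$, such correctors reach every order.
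\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Operator error estimates in homogenization}

In $L_2(\R^d;\C^n)$, consider the selfadjoint operator
\[
A_\eps=b(D)^*g(x/\eps)b(D),\qquad \eps>0. \tag{0.1}
\]
The matrix $g$ is periodic, bounded and uniformly positive, and $b(D)$ is a homogeneous operator of order $p\ge1$ with constant coefficients and injective symbol. As $\eps\to0$, the resolvent of $A_\eps$ tends to that of the \emph{effective operator} $A^0=b(D)^*g^0b(D)$. We ask how accurately it can be described in an operator norm, that is, uniformly over all right-hand sides in $L_2$.

For $p=1$, Birman and Suslina [BSu1--3] obtained the error $O(\eps)$ in the $(L_2\to L_2)$-norm. With correctors, they obtained $O(\eps^2)$ in this norm and $O(\eps)$ in the $(L_2\to H^1)$-norm. Other approaches to such estimates are described in [ZhPas], [LZ]. Veniaminov [V] extended the first estimate to operators of higher order.

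Write $\zeta=|\zeta|e^{i\varphi}$, $0<\varphi<2\pi$, and put $c(\varphi)=|\sin\varphi|^{-1}$ if $\Re\zeta>0$ and $c(\varphi)=1$ otherwise. For the class (0.1), Kukushkin and Suslina [KuSu, Theorems 8.1, 8.2] proved that
\[
\|(A_\eps-\zeta I)^{-1}-(A^0-\zeta I)^{-1}\|_{L_2\to L_2}\le Cc(\varphi)^2\eps|\zeta|^{1/2p-1}, \tag{0.2}
\]
and found an approximation in the energy norm $(L_2\to H^p)$ with error $O(\eps)$.

These estimates were refined in [SlSu1], [P2] and other papers. To our knowledge, the most accurate result in the $(L_2\to L_2)$-norm is that of Sloushch and Suslina [SlSu2]:
\[
(A_\eps+I)^{-1}=(A^0+I)^{-1}+\sum_{j=1}^{2p-1}\eps^j\mathcal K_{j,\eps}+O(\eps^{2p}). \tag{0.3}
\]
In the energy norm, Pastukhova reached the error $O(\eps^2)$ for $p\ge2$ [P1], and $O(\eps^3)$ for real scalar operators with $p\ge3$ [P3]. Higher order estimates for a model with $d=p=1$ are discussed in [ChL]. For smooth or analytic right-hand sides, expansions of arbitrary order are well known [BaPa], [KMS], but they are not uniform over the unit ball of $L_2$.

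\subsection{Main results}

Let $H^p_\eps$ be the space $H^p$ with the norm $\bigl(\sum_{|\beta|\le p}\|(\eps D)^\beta u\|^2_{L_2}\bigr)^{1/2}$. Theorem 3.1 states that
\[
(A_\eps-\zeta I)^{-1}=(A^0-\zeta I)^{-1}+\sum_{j\ge1}\eps^jK_j(\zeta;\eps)+\sum_{l\ge1}\eps^{2pl}\zeta^{l-1}G_l^\eps \tag{0.4}
\]
whenever $c(\varphi)\eps|\zeta|^{1/2p}$ is less than a fixed constant. \emph{The series converge in norm.} The sum $E_N(\zeta;\eps)$ of their terms of order $\eps^N$ and higher satisfies
\[
\|E_N(\zeta;\eps)\|_{L_2\to H^p_\eps}\le C^Nc(\varphi)^{N+1}\eps^N|\zeta|^{N/2p-1},\qquad N\ge1. \tag{0.5}
\]
The case $N=1$ gives (0.2), and the case $N=2p$ gives the accuracy (0.3). Larger $N$ give errors of every order in $L_2$, in the energy norm and for the flux. Nothing is assumed beyond the hypotheses of [KuSu, Theorem 8.1].

The power of $c(\varphi)$ in (0.5) is sharp (Proposition 4.3). Nevertheless, the behavior near the spectrum can be improved in two ways. If $A^0$ is replaced by an effective operator of higher order, then $c(\varphi)^{N+1}$ becomes $c(\varphi)^2$ for all $N$ (Theorem 3.3). If the operators are localized to a ball of radius $R$, then $c(\varphi)$ may be replaced by $1+R|\zeta|^{1/2p}$, and (0.4) holds also for the boundary values $\zeta=\lambda\pm i0$, $\lambda>0$ (Theorem 3.5).

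Each $K_j$ is a \emph{two-scale corrector}: a finite sum of terms $U(x/\eps)\sigma(D)V(x/\eps)$ with periodic $U,V$ found from cell problems. The operators $G_l^\eps$ are of a different nature. They are dilations of fixed bounded operators, the finite parts of the powers $A_1^{-l}$. To compute them, one must invert the cell operator for all quasimomenta, although only once for all $\eps$ and $\zeta$.

One would prefer an expansion made of two-scale correctors alone. We show that \emph{it exists for all operators} (0.1) \emph{if and only if $d=1$} (Theorems 4.1 and 4.2). For all $d\ge2$ and $p\ge1$ there is an operator with analytic coefficients for which no finite family of two-scale correctors gives the error $o(\eps^{2p})$ in $L_2$ or $o(\eps^p)$ in $H^p$. Thus the order in (0.3) is the exact limit of two-scale approximations.

\subsection{The method}

As in [BSu1], [KuSu], we rescale, pass to the Floquet--Bloch fibers $A(k)$, and use the parameter $t=|k|$. We then take the Schur complement of $A(k)-zI$ with respect to the constants. This is a familiar device in homogenization; compare [Bo], [CW]. It puts the whole singularity of the resolvent into an $n\times n$ matrix, and we expand the result in terms homogeneous in $(t,z^{1/2p})$.

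The term of degree $j-2p$ grows with $t$ if $j>2p$, which is why accuracy stalls at $\eps^{2p}$. We subtract the growing part of each term, as in the matching of asymptotic expansions [Il]. The main point is that the subtracted parts, together with the regular part of the resolvent, form a convergent power series in $z$ with coefficients bounded uniformly in $k$.

To reach the spectrum, we deform the contour of integration in $t$. This idea is used in the limiting absorption principle for periodic operators; see [Ge], [MT]. The lower bound rests on linear relations between the Fourier modes of two-scale correctors, which the inverse of $A(k)$ violates.

\subsection{Plan of the paper}

The abstract scheme is developed in \S1 and applied to the fibers $A(k)$ in \S2. The main results on $A_\eps$ are proved in \S3. Their sharpness and the case $d=1$ are treated in \S4.

\subsection{Notation}

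We put $D=-i\nabla$, $\R_+=[0,\infty)$ and $F^\eps(x)=F(x/\eps)$ for periodic functions $F$. The index $l$ is always at least $1$. The letters $C$ and $\tau_0$ denote large and small positive constants, which may change from line to line. They never depend on $\eps$, $\zeta$, $R$ or the indices $j,l,N$. We use the elementary inequality
\[
x+|z|\le2c(\varphi)|x-z|,\qquad x\ge0,\quad z=|z|e^{i\varphi}. \tag{0.6}
\]

\section{Abstract scheme. Separation of the threshold singularity}

\subsection{Assumptions}

Let $\H^1\subset\H$ be Hilbert spaces with $\|\cdot\|_\H\le\|\cdot\|_{\H^1}$. In this section, operators on $\H$ are measured in the $(\H\to\H^1)$-norm. Fix $p\in\mathbb N$, $0<\delta\le1$ and $M,c_*>0$; all constants depend only on these numbers. Put
\[
\rho=\rho(t,z)=|t|+|z|^{1/2p},\qquad \mathcal D=\{(t,z)\in\C^2:\ |t|<\delta,\ |z|<\delta^{2p}\}.
\]

\hd{Condition 1.1.} \emph{The operator-valued functions
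\[
B(t,z):\H\to\H^1,\quad \Phi(t,z):\C^n\to\H^1,\quad \Psi(t,z):\H\to\C^n,\quad \gamma(t,z):\C^n\to\C^n
\]
are holomorphic in $\mathcal D$ and bounded in norm by $M$. Moreover, $\gamma(t,\bar z)=\gamma(t,z)^*$ for real $t$, and $S:=\gamma(0,0)\ge c_*\mathbf 1_n$.}

\hd{Condition 1.2.} \emph{The operators $A(t)$, $0<t<t_1$, where $t_1\ge\delta$, are positive and selfadjoint in $\H$, and $\|A(t)^{-1}\|\le Mt^{-2p}$. For $(t,z)\in\mathcal D$ with $t>0$ and $z\notin\R_+$,}
\[
(A(t)-zI)^{-1}=B(t,z)+\Theta(t,z),\qquad \Theta:=\Phi\,(t^{2p}\gamma-z)^{-1}\Psi. \tag{1.1}
\]

\smallskip
For $M|z|<t^{2p}$ and for $(t,z)\in\mathcal D$, respectively, we have
\[
\begin{aligned}
(A(t)-zI)^{-1}&=\sum_lz^{l-1}A(t)^{-l},&\|A(t)^{-l}\|&\le(Mt^{-2p})^l,\\
B(t,z)&=\sum_lz^{l-1}B_l(t),&\|B_l(t)\|&\le C^l.
\end{aligned}\tag{1.2}
\]
Give $t$ the weight $1$ and $z$ the weight $2p$. Let $F$ be one of $\Phi,\Psi,\gamma$. Denote by $F^{(j)}$ the part of weight $j$ of its Taylor series, and put $F_{[N]}=\sum_{j<N}F^{(j)}$. The Cauchy inequalities for $\tau\mapsto F(\tau t,\tau^{2p}z)$ give
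\[
\|F^{(j)}\|\le M(\rho/\delta)^j,\qquad \|F-F_{[N]}\|\le2M(\rho/\delta)^N\quad(\rho\le\delta/2). \tag{1.3}
\]
Whenever $t^{2p}S-z$ is invertible, put
\[
R_0=(t^{2p}S-z)^{-1},\qquad \kappa(t,z)=1+\rho^{2p}|R_0|.
\]
Then $\kappa(\tau t,\tau^{2p}z)=\kappa(t,z)$ for $0\ne\tau\in\C$. By (0.6) and the Neumann series,
\[
\begin{aligned}
\kappa&\le Cc(\varphi)&&\text{for } t\ge0,\ z=|z|e^{i\varphi},\\
\kappa&\le C&&\text{for } 0\ne t\in\C,\ |z|\le c_*|t|^{2p}/2.
\end{aligned}\tag{1.4}
\]

\subsection{Subtraction of the growing terms}

Denote by $\Delta_t$ the disc $\{w\in\C:|w|<c_*|t|^{2p}/4\}$.

\hd{Lemma 1.3.} \emph{Let $j\ge0$ and $t,z\in\C\setminus\{0\}$. Let a function $f$ with values in a Banach space be defined at $z$ and holomorphic in $\Delta_t$, with $f(w)=\sum_lw^{l-1}f_l$ there. Suppose that $\|f\|\le L|t|^{j-2p}$ in $\Delta_t$ and $\|f(z)\|\le L\rho(t,z)^{j-2p}$. Then}
\[
\|f_l\|\le C^lL|t|^{j-2pl},\qquad
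\Bigl\|f(z)-\sum_{2pl\le j}z^{l-1}f_l\Bigr\|\le C^{j+1}L|z|^{j/2p-1}. \tag{1.5}
\]

\hd{Proof.} The Cauchy inequalities give $\|f_l\|\le L(4/c_*)^{l-1}|t|^{j-2pl}$. Let $l_0$ be the least $l$ with $2pl>j$.

If $|z|\le c_*|t|^{2p}/8$, the difference in (1.5) is the tail of the Taylor series, of norm at most $2L(4/c_*)^{l_0-1}|z|^{l_0-1}|t|^{j-2pl_0}$. The last exponent lies in $[-2p,0)$, so $|t|^{j-2pl_0}\le C|z|^{j/2p-l_0}$.

Otherwise $|t|\le C|z|^{1/2p}$ and $|z|^{1/2p}\le\rho\le C|z|^{1/2p}$. Since $j-2pl\ge0$ in the sum, each term of the difference is bounded by $C^{j+1}L|z|^{j/2p-1}$. $\square$

\subsection{Expansion of the resolvent}

Fix $(t,z)\in\C^2$ with $t^{2p}S-z$ invertible, and consider the function
\[
\tau\mapsto\Phi(\tau t,\tau^{2p}z)\bigl(t^{2p}\gamma(\tau t,\tau^{2p}z)-z\bigr)^{-1}\Psi(\tau t,\tau^{2p}z).
\]
By (1.3), $|t^{2p}(\gamma(\tau t,\tau^{2p}z)-S)R_0|\le C|\tau|\kappa\rho$ for $|\tau|\rho\le\delta/2$. Hence there is $c_1>0$ such that this function is holomorphic and bounded by $C\kappa\rho^{-2p}$ for $|\tau|\le c_1/(\kappa\rho)$. Its Taylor coefficients are
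\[
\Theta_j(t,z)=\sum\Phi^{(j')}R_0\bigl(-t^{2p}\gamma^{(j_1)}R_0\bigr)\cdots\bigl(-t^{2p}\gamma^{(j_s)}R_0\bigr)\Psi^{(j'')}, \tag{1.6}
\]
where the sum is over $s,j',j''\ge0$ and $j_1,\dots,j_s\ge1$ with $j'+j''+j_1+\dots+j_s=j$. We obtain
\[
\|\Theta_j\|\le C^{j+1}\kappa^{j+1}\rho^{j-2p};\qquad \Theta=\sum_{j\ge0}\Theta_j\quad\text{if }\kappa\rho<c_1. \tag{1.7}
\]
The function $\Theta_j$ is rational, and $\Theta_j(\tau t,\tau^{2p}z)=\tau^{j-2p}\Theta_j(t,z)$. By (1.4) and (1.7), for $z\in\Delta_t$,
\[
\Theta_j(t,z)=\sum_lz^{l-1}t^{j-2pl}\Theta_{jl},\qquad\|\Theta_{jl}\|\le C^{j+l}, \tag{1.8}
\]
with constant operators $\Theta_{jl}$. Define
\begin{align}
K_j(t,z)&=\Theta_j(t,z)-\sum_{l:\,2pl\le j}z^{l-1}t^{j-2pl}\Theta_{jl},\tag{1.9}\\
G_l(t)&=A(t)^{-l}-\sum_{0\le j<2pl}t^{j-2pl}\Theta_{jl}.\tag{1.10}
\end{align}
The function $K_j$ is holomorphic wherever $t^{2p}S-z$ is invertible. At such points with $z\ne0$, Lemma 1.3 and (1.7) give
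\[
\|K_j(t,z)\|\le C^{j+1}\kappa(t,z)^{j+1}|z|^{j/2p-1}. \tag{1.11}
\]

\hd{Theorem 1.4.} \emph{Under Conditions} 1.1 \emph{and} 1.2, \emph{we have $\|G_l(t)\|\le C^l$ for $0<t<t_1$. If $z=|z|e^{i\varphi}\notin\R_+$ and $c(\varphi)|z|^{1/2p}<\tau_0$, then, for all these $t$,}
\[
(A(t)-zI)^{-1}=\sum_{j\ge0}K_j(t,z)+\sum_{l\ge1}z^{l-1}G_l(t). \tag{1.12}
\]

\hd{Proof.} Let $t_0>0$ be a sufficiently small constant. For $t\le t_0$ and $z\in\Delta_t$ we have $\kappa\rho\le c_1/2$, so the series (1.7) converges uniformly in $\Delta_t$. Comparing the Taylor coefficients at $z=0$ in (1.1), we find
\[
A(t)^{-l}=B_l(t)+\sum_{j\ge0}t^{j-2pl}\Theta_{jl},\qquad\text{whence}\quad
G_l(t)=B_l(t)+\sum_{j\ge2pl}t^{j-2pl}\Theta_{jl}.
\]
By (1.2) and (1.8), $\|G_l(t)\|\le C^l$ if $t_0$ is small enough. For $t>t_0$, each of the $2pl+1$ terms in (1.10) is bounded by $C^l$.

Now fix $t$. By (1.4) and (1.11), both series in (1.12) converge locally uniformly in the set $\{z\notin\R_+:c(\varphi)|z|^{1/2p}<\tau_0\}$, which is open and connected. So it suffices to prove (1.12) for negative $z$ close to $0$. For such $z$,
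\[
K_j(t,z)=\sum_{l:\,2pl>j}z^{l-1}t^{j-2pl}\Theta_{jl}.
\]
The double series over $j<2pl$ converges absolutely for small $z$, because it has $2pl$ terms for each $l$, each bounded by $|z|^{l-1}C(t)^l$. Summing first over $j$, we get $\sum_jK_j=\sum_lz^{l-1}(A(t)^{-l}-G_l(t))$. By (1.2), this is (1.12). $\square$

\subsection{Approximation without expanding the denominator}

For a constant $\delta_1\in(0,\delta)$, put
\[
\Theta_{[N]}=\Phi_{[N]}\,(t^{2p}\gamma_{[N]}-z)^{-1}\Psi_{[N]}\quad(t\le\delta_1),\qquad\Theta_{[N]}=0\quad(t>\delta_1).
\]

\hd{Theorem 1.5.} \emph{Under Conditions} 1.1 \emph{and} 1.2, \emph{there are $\delta_1,\tau_0>0$ with the following property. For each $N\ge1$ there are operators $G_{l,N}(t)$, $2pl<N$, with $\|G_{l,N}(t)\|\le C^N$, such that, for $z\notin\R_+$, $|z|^{1/2p}<\tau_0$ and $0<t<t_1$,}
\[
\Bigl\|(A(t)-zI)^{-1}-\Theta_{[N]}(t,z)-\sum_{2pl<N}z^{l-1}G_{l,N}(t)\Bigr\|\le C^Nc(\varphi)^2|z|^{N/2p-1}.
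\]

\hd{Proof.} Let $\wt\gamma$ stand for $\gamma$ or $\gamma_{[N]}$. By (1.3), $|\wt\gamma-S|\le C\rho$ for $\rho\le\delta/2$, uniformly in $N$. For real $t$ the matrix $\wt\gamma(t,\Re z)$ is Hermitian. So the Cauchy estimate for $\partial_z\wt\gamma$ gives $|\Im\wt\gamma(t,z)|\le C|\Im z|$ for $\rho\le\delta/4$.

Hence there is $\delta_2\in(0,\delta/4)$ such that, for $t>0$, $\rho\le\delta_2$ and any unit vector $v$, the number $\omega=\langle(t^{2p}\wt\gamma-z)v,v\rangle$ satisfies
\[
\Re\omega=x-\Re z\ \text{ with }\ x\ge c_*t^{2p}/2,\qquad|\Im\omega|\ge|\Im z|/2.
\]
Thus $|\omega|\ge|x-z|/2$, and by (0.6)
\[
|(t^{2p}\wt\gamma-z)^{-1}|\le Cc(\varphi)\rho^{-2p}\ \ (z\notin\R_+),\qquad
|(t^{2p}\wt\gamma-z)^{-1}|\le Ct^{-2p}\ \ (z\in\Delta_t).
\]

Choose $\delta_1,\tau_0$ so that $\rho\le\delta_2$ whenever $t\le\delta_1$ and either $|z|^{1/2p}<\tau_0$ or $z\in\Delta_t$. Let $t\le\delta_1$. By (1.3) and the resolvent identity, $f=\Theta-\Theta_{[N]}$ satisfies the hypotheses of Lemma 1.3 with $j=N$ and $L=C^Nc(\varphi)^2$. On $\Delta_t$ the factor $c(\varphi)^2$ is not needed, so $\|f_l\|\le C^N$ for $2pl\le N$.

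Put $G_{l,N}=f_l+B_l$ for $t\le\delta_1$ and $G_{l,N}=A(t)^{-l}$ for $t>\delta_1$. Apart from the difference estimated in (1.5), the terms left over are $z^{l-1}f_l$ with $2pl=N$, and $z^{l-1}B_l$ or $z^{l-1}A(t)^{-l}$ with $2pl\ge N$. By (1.2), their sum is at most $C^N|z|^{N/2p-1}$ in norm if $\tau_0$ is small. $\square$

\section{Periodic differential operators. Application of the abstract scheme}

\subsection{The operator $A$ and its fibers}

Let $\Gamma\subset\R^d$ be a lattice with cell $\Omega$, dual lattice $\wt\Gamma$ and central Brillouin zone $\wt\Omega$. Let $r_0$ be the radius of the largest ball centered at $0$ in $\wt\Omega$. Let $g$ be a $\Gamma$-periodic positive $(m\times m)$-matrix with $g,g^{-1}\in L_\infty$. Let $b(\xi)=\sum_{|\alpha|=p}b_\alpha\xi^\alpha$ be an $(m\times n)$-matrix with
\[
\alpha_0\mathbf 1_n\le b(\theta)^*b(\theta)\le\alpha_1\mathbf 1_n,\qquad\theta\in\mathbb S^{d-1},\quad\alpha_0>0.
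\]
The operator $A_\eps$ is generated by the form $(g^\eps b(D)u,b(D)u)_{L_2}$ on $H^p(\R^d;\C^n)$, and $A:=A_1$. In \S\S2 and 3, constants depend only on $d,p,m,n,\alpha_0,\alpha_1$, $\|g\|_{L_\infty}$, $\|g^{-1}\|_{L_\infty}$ and $\Gamma$.

Let $\H=L_2(\Omega;\C^n)$, with the measure normalized to total mass $1$, and let $\H^1$ be the space of periodic $H^p$-functions. Denote by $P$ the operator of taking the mean value over $\Omega$, and put $\H^1_0=\H^1\cap\operatorname{Ker}P$. The Gelfand transformation
\[
\mathcal Uf=\wt f,\qquad\wt f(k,x)=\mathrm{const}\sum_{y\in\Gamma}e^{-ik\cdot(x+y)}f(x+y),
\]
maps $L_2(\R^d;\C^n)$ unitarily onto $L_2(\wt\Omega;\H)$. We recall its standard properties; see [KuSu, \S4.4, \S7.2].

It turns $D$ into $D+k$, and $A$ into the direct integral of the operators $A(k)$ generated by the forms
\[
a(k)[u,v]=\bigl(g\,b(D+k)u,\ b(D+\bar k)v\bigr),\qquad u,v\in\H^1.
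\]
The bar makes $a(k)$ a polynomial in $k\in\C^d$. The $(L_2\to H^p)$-norm of an operator with fibers $X(k)$ is equivalent to $\operatorname{ess\,sup}_k\|X(k)\|_{\H\to\H^1}$. Let $\Pi$ be the Fourier multiplier by the indicator of $\wt\Omega$. If $U,V\in L_2(\Omega)$ are periodic and $\sigma$ is bounded, then the fibers $U\sigma(k)PV$ correspond to the operator $U\sigma(D)\Pi V$.

Put $c_*=\alpha_0\|g^{-1}\|_{L_\infty}^{-1}$. For real $k$ we have $a(k)[u,u]\ge c_*\sum_{s\in\wt\Gamma}|s+k|^{2p}|\wh u(s)|^2$. Hence $a(0)$ is coercive on $\H^1_0$, and
\[
\|A(k)^{-1}\|_{\H\to\H^1}\le C|k|^{-2p},\qquad0\ne k\in\wt\Omega. \tag{2.1}
\]

\subsection{Cell problems with parameters}

Choose a small constant $\delta\le\min\{1,r_0\}$. For $k\in\C^d$, $|k|<\delta$ and $|z|<\delta^{2p}$, the form $a(k)-z(\cdot,\cdot)$ on $\H_0^1$ is a small perturbation of $a(0)$. By the Neumann series, the following two problems define uniformly bounded holomorphic functions $B(k,z):\H\to\H^1_0$ and $\Lambda(k,z):\C^m\to\H^1_0$:
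\begin{align}
a(k)[Bf,v]-z(Bf,v)&=(f,v),\qquad v\in\H^1_0,\notag\\
\bigl(g(b(D+k)\Lambda\mathbf e+\mathbf e),\,b(D+\bar k)v\bigr)-z(\Lambda\mathbf e,v)&=0,\qquad v\in\H^1_0.\tag{2.2}
\end{align}
Here $f\in\H$ and $\mathbf e\in\C^m$. We regard $\Lambda(k,z)$ as a periodic $(n\times m)$-matrix, and put
\[
\begin{gathered}
g^0(k,z)=P\bigl[g\,(b(D+k)\Lambda(k,z)+\mathbf 1_m)\bigr],\\
\Phi(k,z)=\mathbf 1_n+\Lambda(k,z)b(k),\qquad\Psi(k,z)=\Phi(\bar k,\bar z)^*.
\end{gathered}
\]
The last adjoint is that of an operator from $\C^n$ to $\H$.

The matrices $\Lambda=\Lambda(0,0)$ and $g^0=g^0(0,0)$ are the cell solution and the effective matrix of [KuSu, \S5.3]. By (2.2), $\langle g^0\mathbf e,\mathbf e\rangle=(gw,w)$, where $w=b(D)\Lambda\mathbf e+\mathbf e$ has mean value $\mathbf e$. Therefore $b(\theta)^*g^0b(\theta)\ge c_*\mathbf 1_n$.

\hd{Proposition 2.1.} \emph{Let $k\in\R^d$, $|k|<\delta$ and $|z|<\delta^{2p}$. The matrix $H(k,z)=b(k)^*g^0(k,z)b(k)$ satisfies $H(k,\bar z)=H(k,z)^*$. If $z\notin\R_+$, then}
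\[
(A(k)-zI)^{-1}=B(k,z)+\Phi(k,z)\bigl(H(k,z)-z\bigr)^{-1}\Psi(k,z).
\]

\hd{Proof.} Put $a_z=a(k)-z(\cdot,\cdot)$ and $\Phi_z=\Phi(k,z)$. Let $\mathbf c,\mathbf c'\in\C^n$ and $v\in\H_0^1$. By (2.2), $a_z[\Phi_z\mathbf c,v]=0$. Since $\overline{a_z[u,v]}=a_{\bar z}[v,u]$, we also have $a_z[v,\Phi_{\bar z}\mathbf c']=0$. Consequently,
\[
a_z[\Phi_z\mathbf c,\Phi_{\bar z}\mathbf c']=a_z[\Phi_z\mathbf c,\mathbf c']=\langle(H(k,z)-z)\mathbf c,\mathbf c'\rangle,
\]
which proves the symmetry.

Every $u\in\H^1$ has the unique form $\Phi_z\mathbf c+w$ with $w\in\H^1_0$, and every test function has the form $\Phi_{\bar z}\mathbf c'+v$. So the equation $(A(k)-z)u=f$ splits into $w=B(k,z)f$ and $(H(k,z)-z)\mathbf c=\Phi_{\bar z}^*f$. For $z\notin\R_+$ the homogeneous equation has only the zero solution, so $H(k,z)-z$ is invertible. $\square$

\smallskip
Put $k=t\theta$, $\theta\in\mathbb S^{d-1}$, and $\gamma(t,z)=b(\theta)^*g^0(t\theta,z)b(\theta)$. By (2.1) and Proposition 2.1, Conditions 1.1 and 1.2 hold uniformly in $\theta$, where $t_1=t_1(\theta)$ is the length of the ray $\R_+\theta$ inside $\wt\Omega$. We denote the resulting operators by $K_j(k,z)$, $G_l(k)$ and $G_{l,N}(k)$.

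\subsection{The structure of the terms $K_j$}

For $\nu=(\alpha,\nu_0)\in\mathbb Z_+^{d+1}$, put $(k,z)^\nu=k^\alpha z^{\nu_0}$ and $|\nu|=|\alpha|+2p\nu_0$. Write
\[
\Phi(k,z)=\sum_\nu(k,z)^\nu\Phi_\nu(x).
\]
The periodic matrices $\Phi_\nu$ belong to $H^p(\Omega)$. Expanding (2.2) in powers of $(k,z)$, one finds them recursively from cell problems for $b(D)^*gb(D)$. We have $\Phi_0=\mathbf 1_n$, and $P\Phi_\nu=0$ for $\nu\ne0$.

Let $h_j(k,z)$ be the coefficient of $\tau^j$ in the Taylor series of
\[
\bigl(b(k)^*g^0(\tau k,\tau^{2p}z)b(k)-z\bigr)^{-1}.
\]
For $|\nu|+|\mu|\le j$, take the function $(k,z)^{\nu+\mu}h_{j-|\nu|-|\mu|}(k,z)$ and subtract the terms with $z^{l-1}$, $2pl\le j$, of its Taylor series at $z=0$. Denote the result by $\sigma_{j\nu\mu}(k,z)$. This is a rational matrix function, homogeneous of weight $j-2p$. The proof of (1.11) shows that it is bounded in $k\in\R^d\setminus\{0\}$ for each $z\notin\R_+$. By (1.6) and (1.9),
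\[
K_j(k,z)=\sum_{|\nu|+|\mu|\le j}\Phi_\nu\,\sigma_{j\nu\mu}(k,z)\,P\,\Phi_\mu^*. \tag{2.3}
\]
In particular, $K_0(k,z)=(b(k)^*g^0b(k)-z)^{-1}P$.

\section{Homogenization of the operator $A_\eps$}

\subsection{Expansion of the resolvent}

The map $(T_\eps u)(x)=\eps^{d/2}u(\eps x)$ is unitary in $L_2$ and maps $H^p_\eps$ isometrically onto $H^p=H^p_1$. We have $T_\eps^*DT_\eps=\eps D$ and
\[
(A_\eps-\zeta I)^{-1}=\eps^{2p}T_\eps^*(A-zI)^{-1}T_\eps,\qquad z=\eps^{2p}\zeta. \tag{3.1}
\]
The same identity holds with $A^0$ on both sides. Put $\Pi_\eps=T_\eps^*\Pi T_\eps$, and define the \emph{correctors}
\begin{align}
K_j(\zeta;\eps)&=\sum_{|\nu|+|\mu|\le j}\Phi_\nu^\eps\,\sigma_{j\nu\mu}(D,\zeta)\,\Pi_\eps\,(\Phi_\mu^\eps)^*,\tag{3.2}\\
G_l^\eps&=T_\eps^*\Bigl(\mathcal U^{-1}\int_{\wt\Omega}\oplus\,G_l(k)\,dk\ \mathcal U-(A^0)^{-l}(I-\Pi)\Bigr)T_\eps.\tag{3.3}
\end{align}
For $j<p$, the operator (3.2) equals $h_j(D,\zeta)\Pi_\eps$ and has no oscillating factors. The corrector $\Lambda^\eps b(D)(A^0-\zeta I)^{-1}\Pi_\eps$ of [KuSu] is one of the summands of $K_p$. Put
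\[
E_N(\zeta;\eps)=(A_\eps-\zeta I)^{-1}-(A^0-\zeta I)^{-1}-\sum_{1\le j<N}\eps^jK_j(\zeta;\eps)-\sum_{2pl<N}\eps^{2pl}\zeta^{l-1}G_l^\eps.
\]

\hd{Theorem 3.1.} \emph{Let $A_\eps$ be as in Subsection} 2.1. \emph{For all $\eps>0$ and $\zeta=|\zeta|e^{i\varphi}\notin\R_+$,
\[
\|K_j(\zeta;\eps)\|_{L_2\to H^p_\eps}\le C^{j+1}c(\varphi)^{j+1}|\zeta|^{j/2p-1},\qquad\|G_l^\eps\|_{L_2\to H^p_\eps}\le C^l. \tag{3.4}
\]
If $c(\varphi)\eps|\zeta|^{1/2p}<\tau_0$, then the expansion} (0.4) \emph{holds, with absolute convergence in the $(L_2\to H^p_\eps)$-norm, and for every $N\ge1$}
\[
\|E_N(\zeta;\eps)\|_{L_2\to H^p_\eps}\le C^Nc(\varphi)^{N+1}\eps^N|\zeta|^{N/2p-1}. \tag{3.5}
\]

\hd{Proof.} Let $\mathcal K_j(z)$ be the operator with fibers (2.3). By homogeneity,
\[
\eps^{2p}T_\eps^*\mathcal K_j(\eps^{2p}\zeta)T_\eps=\eps^jK_j(\zeta;\eps).
\]
So the first bound in (3.4) follows from (1.4) and (1.11). The second follows from Theorem 1.4 and the inequality $\|(A^0)^{-l}(I-\Pi)\|_{L_2\to H^p}\le C^l$, which holds because $|\xi|\ge r_0$ outside $\wt\Omega$. For $|z|^{1/2p}<\tau_0$,
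\[
\mathcal K_0(z)=(A^0-zI)^{-1}\Pi=(A^0-zI)^{-1}-\sum_lz^{l-1}(A^0)^{-l}(I-\Pi). \tag{3.6}
\]
Now (1.12), (3.1) and (3.6) give (0.4). Summing the bounds (3.4) over $j\ge N$ and $2pl\ge N$, we obtain (3.5). $\square$

\smallskip
For $\eps\le1$ we have $\|u\|_{H^p}+\|g^\eps b(D)u\|_{L_2}\le C\eps^{-p}\|u\|_{H^p_\eps}$. This yields the approximations in the energy norm and for the flux.

\hd{Corollary 3.2.} \emph{Let $\eps\le1$, $c(\varphi)\eps|\zeta|^{1/2p}<\tau_0$ and $N\ge1$. Then
\[
\|E_{N+p}\|_{L_2\to H^p}+\|g^\eps b(D)E_{N+p}\|_{L_2\to L_2}\le C^Nc(\varphi)^{N+p+1}\eps^N|\zeta|^{N/2p-1/2}.
\]
In particular, for fixed $\zeta$, the correctors $K_1,\dots,K_{2p-1}$ alone give the error $O(\eps^{2p})$ in the $(L_2\to L_2)$-norm and $O(\eps^p)$ in the $(L_2\to H^p)$-norm.}

\subsection{Effective operators of higher order}

Let $g^0_{[N]}(k,z)$ be the sum of the terms of weight less than $N$ in the Taylor series of $g^0(k,z)$. Let $\chi$ be the indicator of the ball $\{|k|\le\delta_1\}$, with $\delta_1$ from Theorem 1.5. Put
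\[
\begin{gathered}
A^0_N(\zeta;\eps)=b(D)^*g^0_{[N]}(\eps D,\eps^{2p}\zeta)\,b(D),\\
J_N(\zeta;\eps)=\sum_{|\nu|<N}\Phi_\nu^\eps\,(\eps D,\eps^{2p}\zeta)^\nu\chi(\eps D).
\end{gathered}
\]
Thus $A_N^0$ is a differential operator with constant coefficients, and $A^0_1=A^0$. Let $G^\eps_{l,N}$ be the operator with fibers $G_{l,N}(k)$, conjugated by $T_\eps$ as in (3.3). It does not depend on $\zeta$, and $\|G^\eps_{l,N}\|_{L_2\to H^p_\eps}\le C^N$. Theorem 1.5 and (3.1) give the following result.

\hd{Theorem 3.3.} \emph{Let $\zeta\notin\R_+$, $\eps|\zeta|^{1/2p}<\tau_0$ and $N\ge1$. Then $A_N^0(\zeta;\eps)-\zeta I$ is invertible on the range of $\chi(\eps D)$, and}
\begin{multline*}
\Bigl\|(A_\eps-\zeta I)^{-1}-J_N(\zeta;\eps)\bigl(A^0_N(\zeta;\eps)-\zeta I\bigr)^{-1}J_N(\bar\zeta;\eps)^*\\
-\sum_{2pl<N}\eps^{2pl}\zeta^{l-1}G^\eps_{l,N}\Bigr\|_{L_2\to H^p_\eps}\le C^Nc(\varphi)^2\eps^N|\zeta|^{N/2p-1}.
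\end{multline*}

\hd{Remark 3.4.} In the $(L_2\to L_2)$-norm, the restrictions on $\eps$ and $\zeta$ in Theorems 3.1 and 3.3 lose nothing. Where they fail, the trivial bound $c(\varphi)/|\zeta|$ for the resolvent is already at most a constant $C^N$ times the right-hand side. In particular, (3.5) with $N=1$ gives (0.2) for all $\eps$ and $\zeta$.

\subsection{The expansion on the spectrum}

Let $\mathcal B_R=\{|x|<R\}$. For an operator $X:L_2\to H^p$, let $\|X\|_R$ be its norm from $L_2(\mathcal B_R)$ to $H^p_\eps(\mathcal B_R)$; the data are extended by zero and the result is restricted to $\mathcal B_R$. Put
\[
c_R(\zeta)=1+R|\zeta|^{1/2p}.
\]

\hd{Theorem 3.5.} \emph{Let $R>0$, $\zeta\notin\R_+$ and $c_R(\zeta)\eps|\zeta|^{1/2p}<\tau_0$. Then} (0.4) \emph{holds with convergence in $\|\cdot\|_R$, and
\[
\|E_N(\zeta;\eps)\|_R\le C^Nc_R(\zeta)^{N+1}\eps^N|\zeta|^{N/2p-1},\qquad N\ge1. \tag{3.7}
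\]
If $\lambda>0$ and $c_R(\lambda)\eps\lambda^{1/2p}<\tau_0$, then all operators in} (0.4) \emph{have limits in $\|\cdot\|_R$ as $\zeta\to\lambda\pm i0$. These limits satisfy} (0.4) \emph{and} (3.7).

\hd{Proof.} Put $z=\eps^{2p}\zeta$ and $R'=R/\eps$, so that $c_R:=c_R(\zeta)=1+R'|z|^{1/2p}$. Let $f,v\in L_2$ be supported in $\mathcal B_{R'}$, and let $|\beta|\le p$. We first show that
\[
|(D^\beta\mathcal K_j(z)f,v)|\le C^{j+1}c_R^{j+1}|z|^{j/2p-1}\|f\|\,\|v\|,\qquad j\ge0. \tag{3.8}
\]
If $\Re z\le0$, this follows from (3.4). We treat $0<\varphi<\pi/2$; the case $3\pi/2<\varphi<2\pi$ is symmetric.

The functions $\wt f(k)$ and $\wt v(k)$ are entire in $k$. In polar coordinates, the inner product in (3.8) equals
\[
\int_{\mathbb S^{d-1}}d\theta\int_0^{t_1(\theta)}\bigl((D+t\theta)^\beta K_j(t,z)\wt f(t\theta),\ \wt v(\bar t\theta)\bigr)_\H\,t^{d-1}\,dt, \tag{3.9}
\]
where $K_j(t,z)$ is the function (1.9) for the direction $\theta$. The integrand is holomorphic in $t$ wherever $t^{2p}S-z$ is invertible.

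Put $t_z=(4|z|/c_*)^{1/2p}$. If $\tau_0$ is small, then $2t_z<r_0$. Let $h=1$ on $[0,t_z]$, $h=0$ on $[2t_z,\infty)$, and let $h$ be linear in between. Replace the path of integration by
\[
w(t)=te^{-i\psi h(t)},\qquad\psi=(2p\,c_R)^{-1}.
\]
For $0\le\psi'\le\psi$, the invariance of $\kappa$ and (1.4) give
\[
\kappa(te^{-i\psi'},z)=\kappa(t,e^{2pi\psi'}z)\le Cc(\varphi+2p\psi')<\infty.
\]
So no pole is crossed. For $t\le t_z$ we get $\kappa(w(t),z)\le C/\sin(2p\psi)\le Cc_R$. For $t\ge t_z$ we have $\kappa(w(t),z)\le C$ by the second bound in (1.4). Hence, by (1.11),
\[
\|K_j(w(t),z)\|\le C^{j+1}c_R^{j+1}|z|^{j/2p-1}.
\]

Also $|w|=t$, $|w'|\le2$ and $|w-t|\le2t_z\psi\le C/R'$. Thus $w(|k|)\theta=k+\eta(k)$ with $|\eta|\le C/R'$. The Taylor formula
\[
\wt f(k+\eta)=\sum_\alpha\frac{(-i\eta)^\alpha}{\alpha!}\,\mathcal U(x^\alpha f)(k)
\]
and the unitarity of $\mathcal U$ show that the norm of $\wt f(k+\eta(k))$ in $L_2(\wt\Omega;\H)$ is at most $e^{dC}\|f\|$. The same holds for $\wt v(k+\bar\eta(k))$. The Cauchy--Schwarz inequality now gives (3.8).

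Next, fix the path $w$ constructed for a positive value $z_0=\eps^{2p}\lambda$. The same bounds on $\kappa$ hold on it for $z$ near $z_0$. So the integral over this path is holomorphic near $z_0$, uniformly in normalized $f,v$, and it coincides with (3.9) for $\Im z>0$. Hence each $K_j(\zeta;\eps)$ has a limit in $\|\cdot\|_R$ at $\lambda+i0$, and similarly at $\lambda-i0$. By (3.6), so does $(A^0-\zeta I)^{-1}$.

After scaling, (3.8) is the first bound in (3.4) with $c_R$ in place of $c(\varphi)$ and $\|\cdot\|_R$ as the norm. Therefore the series (0.4) converge in the slit disc $\{\zeta\notin\R_+:c_R(\zeta)\eps|\zeta|^{1/2p}<\tau_0\}$, locally uniformly up to both sides of the slit away from $0$. On the negative axis, (0.4) holds by Theorem 3.1. By analytic continuation it holds in the whole slit disc, and we may pass to the limit at $\lambda\pm i0$. Summing the tail gives (3.7). $\square$

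\section{Sharpness of the results. The case $d=1$}

\subsection{The limit of two-scale approximations}

A \emph{two-scale family} is a family of the form
\[
\mathcal C(\eps)=\sum_{i=1}^rU_i^\eps\,\sigma_{i,\eps}(D)\,V_i^\eps. \tag{4.1}
\]
Here the number $r$ and the periodic matrices $U_i,V_i\in L_2(\Omega)$ do not depend on $\eps$. The bounded matrix symbols $\sigma_{i,\eps}$ may depend on $\eps$ arbitrarily. We understand (4.1) as a sesquilinear form on the Schwartz class, and the norm of an unbounded form is $+\infty$.

This class contains $(A^0-\zeta I)^{-1}$, the correctors (3.2) and the operators $J_N(A_N^0-\zeta I)^{-1}J_N^*$ of Theorem 3.3. It is closed under finite sums, and it allows any smoothing by a bounded Fourier multiplier, including Steklov averaging.

For even $p$, let $m=n=1$ and $b(\xi)=|\xi|^p$. For odd $p$, let $m=n$ and $b(\xi)=|\xi|^{p-1}\sum_j\xi_j\Sigma_j$, where $\Sigma_1,\dots,\Sigma_d$ are anticommuting Hermitian matrices with $\Sigma_j^2=\mathbf 1_n$.

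\hd{Theorem 4.1.} \emph{Let $d\ge2$, and let $b$ be as above. Let $g$ be a scalar function such that $1/g$ is not a trigonometric polynomial. Then, for every $\zeta\notin\R_+$ and every two-scale family,}
\[
\begin{aligned}
\liminf_{\eps\to0}\ \eps^{-2p}\|(A_\eps-\zeta I)^{-1}-\mathcal C(\eps)\|_{L_2\to L_2}&>0,\\
\liminf_{\eps\to0}\ \eps^{-p}\|(A_\eps-\zeta I)^{-1}-\mathcal C(\eps)\|_{L_2\to H^p}&>0.
\end{aligned}
\]

\smallskip
An example is $A_\eps=\Delta\,(2+\cos(x_1/\eps))\,\Delta$. By Corollary 3.2, both orders are attained.

\hd{Proof.} Suppose that one of the two limits is zero. Apply the scaling (3.1) and take the sum of the diagonal matrix entries. We obtain scalar operators
\[
X=\operatorname{tr}(A-\eps^{2p}\zeta I)^{-1}-\mathcal C',\qquad\mathcal C'=\sum_{i=1}^rU_i\sigma_i(D)V_i,
\]
with a new $r$, fixed scalar $U_i,V_i$, and bounded $\sigma_i$ depending on $\eps$. Along a sequence $\eps\to0$, either $\|X\|_{L_2\to L_2}\to0$ or $\||D|^pX\|_{L_2\to L_2}\to0$.

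\emph{Step} 1: \emph{Fourier modes.} For $q\in\wt\Gamma$, define the function $X_q$ by
\[
(Xf,v)=\int X_q(\xi)\wh f(\xi)\overline{\wh v(\xi+q)}\,d\xi,
\]
where $\wh f$ and $\wh v(\cdot+q)$ are smooth and supported in the same cell $\wt\Omega+s$, $s\in\wt\Gamma$. For an operator $Y$ with fibers $Y(k)$, this gives $Y_q(k+s)=(Y(k)e^{is\cdot x},e^{i(s+q)\cdot x})$. Almost everywhere, $|X_q(\xi)|\le\|X\|$ and $|\xi+q|^p|X_q(\xi)|\le\||D|^pX\|$. In either case,
\[
\sup_{s\in\wt\Gamma}|X_q(\xi+s)|\to0\quad\text{for almost every }\xi. \tag{4.2}
\]

The commutative convolution algebra $\ell_1(\wt\Gamma)$ acts on bounded functions by $(w*\sigma)(\xi)=\sum_sw(s)\sigma(\xi+s)$. Expanding $U_i$ and $V_i$ in Fourier series, we find
\[
\mathcal C'_q=\sum_{i=1}^rc_{iq}*\sigma_i,\qquad c_{iq}(s)=\wh U_i(q-s)\wh V_i(s).
\]
The sequences $c_{iq}$ belong to $\ell_1(\wt\Gamma)$ and do not depend on $\eps$.

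\emph{Step} 2: \emph{a linear relation.} Let $\beta(q)$ be the Fourier coefficients of $1/g$. Choose nonzero $q_0,\dots,q_r\in\wt\Gamma$ with $\beta(q_j)\ne0$ and $q_j\ne\pm q_{j'}$ for $j\ne j'$. Over a commutative ring with identity, $r$ homogeneous linear equations in $r+1$ unknowns have a nonzero solution: apply Cramer's rule to a largest nonzero minor. So there are $w_0,\dots,w_r\in\ell_1(\wt\Gamma)$, not all zero, with $\sum_jw_j*c_{iq_j}=0$ for all $i$. Translating all $w_j$ by one lattice vector, we may assume that $w_j(0)\ne0$ for some $j$. For every $\eps$,
\[
\sum_jw_j*\mathcal C'_{q_j}=0.
\]

For $0\ne k\in\wt\Omega$, the fiber resolvents converge in norm to
\[
A(k)^{-1}=b(D+k)^{-1}g^{-1}b(D+k)^{-1}.
\]
Put $\ell=\lceil p/2\rceil$, $e=2\ell-p\in\{0,1\}$ and $\xi^2=\sum_j\xi_j^2$. The modes of $\operatorname{tr}A(k)^{-1}$ are
\[
\mu_q(\xi)=n\beta(q)\,\frac{(\xi\cdot(\xi+q))^e}{(\xi^2)^\ell\,((\xi+q)^2)^\ell}.
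\]
Passing to the limit with the help of (4.2), we obtain
\[
\sum_{j=0}^r\sum_{s\in\wt\Gamma}w_j(s)\,\mu_{q_j}(\xi+s)=0\quad\text{for almost every }\xi. \tag{4.3}
\]

\emph{Step} 3: \emph{restriction to a null line.} The terms of (4.3) with $s\ne0,-q_j$ are holomorphic and uniformly bounded multiples of $w_j(s)$ in a fixed complex neighborhood of $\xi=0$. Their sum $F$ is therefore holomorphic there. Let $Q=\{\pm q_0,\dots,\pm q_r\}$. Multiplying (4.3) by $(\xi^2)^\ell$ gives
\[
\sum_{q\in Q}C_q\,\frac{(\xi\cdot(\xi+q))^e}{((\xi+q)^2)^\ell}+(\xi^2)^\ell F(\xi)=0,
\]
where $C_{q_j}=n\beta(q_j)w_j(0)$ and $C_{-q_j}=n\beta(q_j)w_j(-q_j)$. By analyticity, this holds for all small $\xi\in\C^d$.

Choose a real unit vector $\omega'$ such that the numbers $\omega'\cdot q/|q|^2$, $q\in Q$, are nonzero and distinct. Since $d\ge2$, there is a real unit vector $\omega''\perp\omega'$. Then $\omega=\omega'+i\omega''$ satisfies $\omega^2=0$. Putting $\xi=y\omega$, we get
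\[
\sum_{q\in Q}C_q\,\frac{(y\,\omega\cdot q)^e}{(|q|^2+2y\,\omega\cdot q)^\ell}=0
\]
for small $y\in\C$, and hence identically. The poles $y=-|q|^2/(2\,\omega\cdot q)$ are nonzero and distinct, so all $C_q$ vanish. This contradicts $w_j(0)\ne0$. $\square$

\subsection{The one-dimensional case}

\hd{Theorem 4.2.} \emph{Let $d=1$. Then each $G_l^\eps$ is a two-scale family. Consequently, for any $N$, the resolvent is approximated by a two-scale family with error $O(\eps^N)$ in the $(L_2\to H^p)$-norm.}

\hd{Proof.} Now $b(D)=b_0D^p$. For $0\ne k\in\wt\Omega$, put $Y=(D+k)^{-1}$. Then $A(k)^{-1}=Y^p(b_0^*gb_0)^{-1}Y^p$. Let $\mathcal M$ be the set of finite sums of terms $UY^jV$, where $j\ge1$ and $U,V$ are bounded periodic matrices independent of $k$.

Given $U$, let $U_1$ be a periodic Lipschitz solution of $DU_1=U-PU$. The commutator of $D+k$ with $U_1$ is $U-PU$, so
\[
YUY^j=(PU)Y^{j+1}+U_1Y^j-YU_1Y^{j-1},\qquad j\ge1.
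\]
Since $YU\in\mathcal M$, induction on $j$ gives $Y\mathcal M\subset\mathcal M$. Hence $A(k)^{-l}=\sum_iU_iY^{j_i}V_i\in\mathcal M$. Write $Y^j=k^{-j}P+Y^j(I-P)$. By (1.10),
\[
G_l(k)-\sum_iU_iY^{j_i}(I-P)V_i=\sum_ik^{-j_i}U_iPV_i-\sum_{j<2pl}|k|^{j-2pl}\Theta_{jl}.
\]
By Theorem 1.4, the left-hand side is bounded in $\H$ as $k\to0$. For each sign of $k$, the right-hand side is a polynomial in $1/k$ without a constant term. So it vanishes.

Thus the $G_l(k)$ are the fibers of $\sum_iU_iD^{-j_i}(I-\Pi)V_i$, and (3.3) has the form (4.1). It remains to apply Corollary 3.2. $\square$

\subsection{Dependence on the spectral parameter}

\hd{Proposition 4.3.} \emph{For all $d\ge2$ and $p\ge1$, there is an operator} (0.1) \emph{with $n=1$ and analytic coefficients such that, for each $N\ge1$ and all sufficiently small $\varphi>0$,
\[
\liminf_{\eps\to0}\eps^{-N}\|E_N(e^{i\varphi};\eps)\|_{L_2\to L_2}\ge c_N\varphi^{-N-1},\qquad c_N>0.
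\]
Thus the powers of $c(\varphi)$ in} (3.5) \emph{and in} (0.2) \emph{cannot be lowered.}

\hd{Proof.} Let $\mathbf e_1,\dots,\mathbf e_d$ be the standard basis, $\Gamma=(2\pi\mathbb Z)^d$ and $s=\mathbf e_1+\mathbf e_2$. For a small $\eta>0$, put
\[
b(\xi)=(\xi_1^p,\dots,\xi_d^p)^\top,\qquad g=\mathbf 1_d+\eta\bigl(e^{is\cdot x}\mathbf e_1\mathbf e_2^\top+e^{-is\cdot x}\mathbf e_2\mathbf e_1^\top\bigr).
\]
Take $\theta=\mathbf e_2$ and $k=t\mathbf e_2$. Then $b(\theta)=\mathbf e_2$ and $g\mathbf e_2=\mathbf e_2+\eta e^{is\cdot x}\mathbf e_1$. From (2.2), uniformly for small complex $t$,
\[
\Lambda(k,0)\mathbf e_2=-\frac{\eta\,e^{is\cdot x}}{1+(1+t)^{2p}}+O(\eta^2),\qquad
\gamma(t,0)=1-\frac{\eta^2}{1+(1+t)^{2p}}+O(\eta^3).
\]
Hence $\gamma':=\partial_t\gamma(0,0)=p\eta^2/2+O(\eta^3)$. Fix $\eta$ so that $\gamma'\ne0$.

Let $\zeta=e^{i\varphi}$. By Theorem 3.1, $\eps^{-N}E_N$ differs from $K_N(\zeta;\eps)$ by $O(\eps)$ and possibly one term $\zeta^{l-1}G_l^\eps$, which is bounded uniformly in $\varphi$. Since $P\Phi_\nu=0$ for $\nu\ne0$,
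\[
\Pi_\eps K_N(\zeta;\eps)\Pi_\eps=\sigma_{N00}(D,\zeta)\Pi_\eps.
\]
So the lower limit in question is at least $|\sigma_{N00}(\xi,\zeta)|-C^N$ for any fixed $\xi\ne0$. Take $\xi=t\mathbf e_2$ with $t^{2p}S=1$. In (1.6), the pole of highest order comes from $N$ factors $\gamma^{(1)}=t\gamma'$. The terms subtracted in (1.9) are polynomial in $\zeta$. Therefore
\[
\sigma_{N00}(\xi,\zeta)=(-t^{2p+1}\gamma')^N(1-\zeta)^{-N-1}+O(|1-\zeta|^{-N}),\qquad\varphi\to0.\quad\square
\]

\end{document}
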